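# Polar Spaces without Opposite Generators

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** A *generator* of a polar space is a maximal singular subspace, and two generators are *opposite* if they are disjoint. It has been an open problem whether every nondegenerate polar space has a pair of opposite generators. We prove in ZFC that the answer is negative. For every classical type, over any division ring, and in every uncountable rank, there is a nondegenerate polar space in which any countably many generators have a common point. We also construct spaces which have opposite generators although some generator has no opposite, and we show that the least number of generators with empty intersection can be any cardinal $\geq 2$. Finally, every nonempty set of infinite cardinals is the set of dimensions of the generators of some polar space. These results answer both problems on infinite rank listed in [C] and refute a conjecture from [P2].

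## 0 Introduction

A *polar space* is a point-line geometry in which every point is collinear with exactly one or with all points of any given line. We always assume that lines have at least three points and that the space is *nondegenerate*, i.e. no point is collinear with all points. A subspace is *singular* if its points are pairwise collinear. The maximal singular subspaces are called *generators*. They are projective spaces, and the *rank* of the polar space is the supremum of their vector dimensions. Disjoint generators are called *opposite*.

In finite rank the *weak* and the *strong separation property* hold:

(WS) there exist two opposite generators;

(SS) every generator has an opposite.

Property (WS) is one of Tits' axioms for polar spaces [Ti]. That it follows from the point-line axioms in finite rank is part of the theorem of Buekenhout and Shult [B/S].

The theory was extended to arbitrary rank in [B] and [J] (see also [B/C]). The classification survives: polar spaces of infinite rank come from sesquilinear or pseudoquadratic forms. The separation properties were proved by Pasini [P1] for spaces with a generator of countable dimension. It is also known that generators may have different dimensions. The survey [C, §3] lists two main open problems on infinite rank:

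(O1) Are the dimensions of the generators of a polar space related? In particular, is there a bound on how far apart they can be?

(O2) Do the separation properties hold in uncountable rank?

In [P2, §1.2], Pasini again records as open whether there is a polar space with no pair of opposite generators.

The closest constructions we know come from the theory of forms. Gross and Ogg [G/O] and Shelah and Steprāns [Sh/St] built spaces of uncountable dimension whose totally isotropic subspaces all have countable dimension. Such a space is not *spanned* by two generators. But by Pasini's theorem it satisfies both (WS) and (SS).

Here we settle (O1) and (O2). All results are theorems of ZFC.

In §2 we define a form on a space $B$ by a colouring of pairs of ordinals, as in [Sh/St] and [Sh/Sp, §4, Theorem 3]. We then adjoin the space $A$ spanned by the coordinate functionals of $B$, as a singular subspace. The colouring restricts the coordinates which a singular subspace of $B\oplus A$ can use. A generator, being maximal, contains the functional of every coordinate which it does not use. This forces generators to meet.

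In §3 we conclude that (WS) fails in every uncountable rank, for every classical type. For example, over every field there is a symplectic space of dimension $\aleph_1$ in which any countably many maximal totally isotropic subspaces meet in dimension $\aleph_1$. Here the dimension is the least possible, and "countably many" cannot be improved. We also show that (WS) does not imply (SS), and we refute the conjecture of [P2, §1.3] that every regular polar space has a tight embedding.

In §4 we show that the least number of generators with empty intersection can be any cardinal $\geq 2$.

In §5 we answer (O1). The dimensions of the generators can form any prescribed nonempty set of infinite cardinals. For this we use Gram matrices with algebraically independent entries, an idea which goes back to [G/O].

## 1 Notation and definitions

### 1.0 Forms

A *type* is a triple $(K,\sigma,\varepsilon)$, where $K$ is a division ring, $\sigma$ is an antiautomorphism of $K$, and $\varepsilon\in K\setminus\{0\}$ satisfies $\varepsilon^\sigma=\varepsilon^{-1}$ and $t^{\sigma^2}=\varepsilon t\varepsilon^{-1}$ for all $t\in K$.

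A *space* of this type is a right $K$-vector space $E$ with a sesquilinear form $g$. So $g$ is biadditive and $g(xs,yt)=s^\sigma g(x,y)t$. We put

$$\Phi(x,y)=g(x,y)+g(y,x)^\sigma\varepsilon,\qquad q(x)=g(x,x)+\{t-t^\sigma\varepsilon:t\in K\}.$$

Then $\Phi$ is a trace-valued reflexive sesquilinear form and $q$ is a pseudoquadratic form. Orthogonality, total isotropy and nondegeneracy always refer to $\Phi$. In an orthogonal sum $E_1\perp E_2$ the form $g$ vanishes between the summands.

There are two customary meanings of "singular subspace": one asks that $\Phi$ vanish on it, the other that both $\Phi$ and $q$ vanish on it. They differ only in characteristic 2. **Fix either meaning; all results hold for both.** Thus the symplectic, orthogonal, hermitian and pseudoquadratic cases are treated together.

If $E$ is nondegenerate and has singular subspaces of dimension 2, then its singular subspaces of dimension 1 and 2 are the points and lines of a polar space (see [Ti], [B/C]). We identify the generators of this polar space with the maximal singular subspaces of $E$. So generators $M,N$ are opposite if and only if $M\cap N=\{0\}$. Dimension always means vector dimension.

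Let $H(\kappa)$ be the orthogonal sum of $\kappa$ hyperbolic planes. Each plane has a basis $a,b$ with $g(a,b)=1$ and $g(a,a)=g(b,b)=g(b,a)=0$.

We use the following elementary facts.

**(F1)** A subspace on which $g$ vanishes is singular. Every singular subspace lies in a generator.

**(F2)** If $M$ is a generator and $A$ is singular, then $A\cap M^\perp\subseteq M$. Indeed, $M+(A\cap M^\perp)$ is singular.

**(F3)** In a nondegenerate space, no singular vector $x\neq0$ is orthogonal to all singular vectors. Indeed, if $\Phi(x,y)=1$ and $t^\sigma=-g(y,y)$, then $y+xt$ is singular and $\Phi(x,y+xt)=1$.

**(F4)** If $\kappa$ is infinite, every generator of $E\perp H(\kappa)$ has dimension at least $\kappa$. Indeed, a subspace of smaller dimension has zero component in one of the planes, so it is not a generator by (F2).

### 1.1 Set theory

For stationary sets, elementary submodels and $\Delta$-systems see [K]. For sets of ordinals, $a<b$ means that every element of $a$ is below every element of $b$. If $a$ has $n$ elements, we list them increasingly as $a(0),\dots,a(n-1)$.

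Let $\lambda$ be a regular uncountable cardinal and $c:[\lambda]^2\to T$. We write $c(\alpha,\beta)$ for $\alpha<\beta$. If $a<b$ are $n$-element subsets of $\lambda$, their *pattern* is the matrix

$$c[a,b]=\big(c(a(k),b(k'))\big)_{k,k'<n}.$$

Call $c$ *rich* if for every $n\geq1$ and every family $\mathcal A$ of $\lambda$ pairwise disjoint $n$-element subsets of $\lambda$ the following holds:

$(\ast)$ there are $p_{kk'}\in T$ for $k\neq k'$ such that every $n\times n$ matrix over $T$ with these off-diagonal entries is the pattern of some $a<b$ in $\mathcal A$.

The next lemma is a known consequence of Todorcevic's method [To]; compare [Sh/St] and the simplification in [V]. We include a proof of the exact statement we need.

**Lemma 1.** *For every countable $T\neq\emptyset$ there is a rich colouring $c:[\omega_1]^2\to T$.*

**Proof.** Fix distinct $r_\alpha\in2^\omega$ for $\alpha<\omega_1$. Let $\Delta(\alpha,\beta)$ be the first place where $r_\alpha$ and $r_\beta$ differ. Write each $\beta+1$ as an increasing union of finite sets $F_m(\beta)$, $m<\omega$, with $\beta\in F_0(\beta)$.

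There are only countably many locally constant functions $2^\omega\to T$. List them as $\langle h_\delta:\delta<\omega_1\rangle$ so that each occurs stationarily often. For $\alpha<\beta$ put

$$\gamma(\alpha,\beta)=\min\big(F_{\Delta(\alpha,\beta)}(\beta)\setminus\alpha\big),\qquad c(\alpha,\beta)=h_{\gamma(\alpha,\beta)}(r_\beta).$$

Let $\mathcal A$ be given. We repeatedly replace it by uncountable subfamilies. First we arrange that there are $m_0$ and distinct $s_0,\dots,s_{n-1}\in2^{m_0}$ such that $r_{b(k)}$ extends $s_k$ for all $b\in\mathcal A$ and $k<n$.

Put $G(b)=\bigcup_{k<n}F_{m_0}(b(k))$, a finite set containing $b$. We may assume that the sets $G(b)$ form a $\Delta$-system whose root $G$ is disjoint from every $b\in\mathcal A$. We may also assume that $\mathcal A$ is linearly ordered by $<$, and that

$$G<G(a)\setminus G<G(b)\setminus G\quad\text{for }a<b\text{ in }\mathcal A.$$

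Let $a<b$ and $k\neq k'$. Then $d=\Delta(a(k),b(k'))$ is below $m_0$ and is determined by $s_k,s_{k'}$. Hence

$$\gamma(a(k),b(k'))=\min\big(F_d(b(k'))\setminus G\big)$$

does not depend on $a$, and neither does $c(a(k),b(k'))$. After one more thinning, this colour is a constant $p_{kk'}$.

Now let $t_0,\dots,t_{n-1}\in T$. Choose a locally constant $h$ with value $t_k$ on all extensions of $s_k$. Choose a countable elementary submodel $N$ of a large enough initial part of the universe, containing $\mathcal A$ and $\langle r_\alpha:\alpha<\omega_1\rangle$, such that $\delta=N\cap\omega_1$ satisfies $h_\delta=h$. Take $b\in\mathcal A$ above $\delta$, and $m$ such that $\delta\in F_m(b(k))$ for all $k<n$.

The family

$$\{a\in\mathcal A: r_{a(k)}\upharpoonright m=r_{b(k)}\upharpoonright m\text{ for all }k<n\}$$

belongs to $N$ and contains $b\notin N$, so it is uncountable. Hence there are $d_0,\dots,d_{n-1}\geq m$ such that

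$$\mathcal A'=\{a\in\mathcal A:\Delta(a(k),b(k))=d_k\text{ for all }k<n\}$$

is uncountable. This family is definable from the finite strings $r_{b(k)}\upharpoonright(d_k+1)$, so it belongs to $N$. Choose $a\in\mathcal A'\cap N$ above the finite set $\delta\cap\bigcup_kF_{d_k}(b(k))$. Then $a\subseteq\delta$ and $\gamma(a(k),b(k))=\delta$ for every $k$. Therefore $c(a(k),b(k))=h(r_{b(k)})=t_k$. $\square$

In §4, and only there, we also use Shelah's theorem $\mathrm{Pr}_0(\lambda,\lambda,\lambda,\omega)$.

**Theorem 1 [Sh, §4].** *Let $\lambda$ be the successor of a regular cardinal $>\omega_1$. There is $c:[\lambda]^2\to\lambda$ such that, for every $n\geq1$ and every family $\mathcal A$ of $\lambda$ pairwise disjoint $n$-element subsets of $\lambda$, every $n\times n$ matrix over $\lambda$ is the pattern of some $a<b$ in $\mathcal A$.*

Composing with a surjection, we obtain for such $\lambda$ a rich colouring with any nonempty set of fewer than $\lambda$ colours.

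## 2 The coordinates of a totally isotropic subspace

Fix a type. In this section $\lambda$ is a regular uncountable cardinal, $\mu$ is a cardinal with $1\leq\mu<\lambda$, and $R\subseteq\mu\times\mu$. Let $\star$ be a new symbol, and assume that $c:[\lambda]^2\to R\cup\{\star\}$ is rich.

Let $V=V(\lambda,\mu,R)$ have the basis $\langle e_{\alpha,i},f_{\alpha,i}:\alpha<\lambda,\ i<\mu\rangle$. Define

$$g(e_{\alpha,i},f_{\alpha,i})=1,$$

$$g(e_{\alpha,i},e_{\beta,j})=1\quad\text{if }\alpha<\beta\text{ and }c(\alpha,\beta)=(i,j),$$

and let $g$ vanish on all other pairs of basis vectors. The span $A$ of the $f_{\alpha,i}$ is singular.

Let $E=V\perp E'$, where $E'$ is any orthogonal sum, possibly empty, of nondegenerate spaces $E_s$ of dimension $<\lambda$. For $x\in E$ let $x[\alpha,i]$ be the coefficient of $e_{\alpha,i}$ in $x$. Then

$$\Phi(x,f_{\alpha,i})=x[\alpha,i]^\sigma.\tag{1}$$

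So a vector of $V$ orthogonal to $A$ lies in $A$. If it is also orthogonal to every $e_{\alpha,i}$, it is zero. Thus $V$ and $E$ are nondegenerate, and $A$ is a generator of $V$.

For a subspace $W\subseteq E$ and $\alpha<\lambda$ put

$$I_\alpha(W)=\{i<\mu: x[\alpha,i]\neq0\text{ for some }x\in W\}.$$

By (1) and (F2), every generator $M$ of $E$ satisfies

$$f_{\alpha,i}\in M\quad\text{if and only if}\quad i\notin I_\alpha(M).\tag{2}$$

The division ring may have cardinality $\geq\lambda$, so we cannot thin out a family of vectors until their coefficients agree. The following lemma replaces that step.

**Lemma 1.** *Let $U$ be a finite dimensional $K$-vector space, let $y_\xi,z_\xi\in U$ for $\xi<\lambda$, and let $\mathcal L$ be a set of fewer than $\lambda$ sesquilinear forms on $U$. There is $X\subseteq\lambda$ of size $\lambda$ such that for every $L\in\mathcal L$ the following holds: if $L(y_\xi,z_\eta)=0$ for some $\xi<\eta$ in $X$, then $L(y_\xi,z_\eta)=0$ for all $\xi,\eta\in X$.*

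**Proof.** Choose $X_0\subseteq\lambda$ of size $\lambda$ such that the spaces

$$Y=\operatorname{span}\{y_\xi:\xi\in X_0\},\qquad Z=\operatorname{span}\{z_\xi:\xi\in X_0\}$$

have the least possible sum of dimensions. By minimality, a proper subspace of $Y$ contains $y_\xi$ for fewer than $\lambda$ many $\xi\in X_0$. The same holds for $Z$ and the $z_\xi$.

Let $\mathcal L'$ consist of those $L\in\mathcal L$ which do not vanish on $Y\times Z$. Remove from $X_0$ every $\xi$ such that $L(y_\xi,Z)=0$ for some $L\in\mathcal L'$. Since $\lambda$ is regular, this removes fewer than $\lambda$ indices.

For each remaining $\xi$ there are fewer than $\lambda$ many $\eta\in X_0$ such that $L(y_\xi,z_\eta)=0$ for some $L\in\mathcal L'$. So we can recursively choose a set $X$ of $\lambda$ remaining indices with $L(y_\xi,z_\eta)\neq0$ for all $\xi<\eta$ in $X$ and all $L\in\mathcal L'$. This $X$ is as required. $\square$

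**Theorem 1.** *Let $W\subseteq E$ be totally isotropic. Then for all but fewer than $\lambda$ many $\alpha<\lambda$,*

$$R\cap\big(I_\alpha(W)\times I_\alpha(W)\big)=\emptyset.$$

**Proof.** Suppose not. Since $|R|<\lambda$, there are one pair $(i_0,j_0)\in R$, distinct ordinals $\alpha_\xi$ and vectors $y_\xi,z_\xi\in W$, for $\xi<\lambda$, such that

$$y_\xi[\alpha_\xi,i_0]\neq0,\qquad z_\xi[\alpha_\xi,j_0]\neq0.\tag{3}$$

Let $V_\alpha=\operatorname{span}\{e_{\alpha,i},f_{\alpha,i}:i<\mu\}$. As a vector space, $E$ is the direct sum of the $V_\alpha$ and the $E_s$, and each summand has dimension $<\lambda$. For each $\xi$ consider the finite set of summands in which $y_\xi$ or $z_\xi$ has a nonzero component. We may assume that these sets form a $\Delta$-system, and that no $V_{\alpha_\xi}$ is in its root.

Let $r$ be the set of $\alpha$ such that $V_\alpha$ is in the root. Let $a_\xi$ be the set of $\alpha\notin r$ such that $V_\alpha$ occurs for $\xi$. Write

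$$y_\xi=y_\xi^0+y_\xi^1+y_\xi^2,\qquad z_\xi=z_\xi^0+z_\xi^1+z_\xi^2.$$

Here the superscript 0 denotes the component in the root summands, 1 the component in $\bigoplus_{\alpha\in a_\xi}V_\alpha$, and 2 the component in the remaining $E_s$.

Passing to $\lambda$ many indices and renumbering, we may assume the following.

(i) All $a_\xi$ have the same size $n$, and $r<a_\xi<a_\eta$ for $\xi<\eta$. For one $l<n$ we have $\alpha_\xi=a_\xi(l)$ for all $\xi$.

(ii) For $\rho\in r$ and $k<n$, the colour $c(\rho,a_\xi(k))$ does not depend on $\xi$.

(iii) All $y_\xi^0,z_\xi^0$ lie in one finite dimensional subspace $U_0$ of the sum of the root summands. This is possible because a basis of that sum has fewer than $\lambda$ finite subsets.

(iv) There is a finite $D\subseteq\mu$ such that $y_\xi[\alpha,i]=z_\xi[\alpha,i]=0$ whenever $\alpha\in a_\xi$ and $i\notin D$.

By (3) we have $i_0,j_0\in D$. Put $U=U_0\oplus K^{n\times D}$, and write $u_{k,i}$ for the coordinates of $u\in U$ in the second summand. Define

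$$\hat y_\xi=\Big(y_\xi^0,\ \big(y_\xi[a_\xi(k),i]\big)_{k<n,\,i\in D}\Big)\in U,$$

and define $\hat z_\xi$ in the same way.

Let $\xi<\eta$. The components $y_\xi^2,z_\eta^2$ contribute nothing to $\Phi(y_\xi,z_\eta)$. Neither do the $f$-coordinates of $y_\xi^1,z_\eta^1$, since $f_{\alpha,i}$ is orthogonal to every summand other than $V_\alpha$. By (i) and (ii), there is a single sesquilinear form $L_0$ on $U$ such that for all $\xi<\eta$

$$\Phi(y^0_\xi,z^0_\eta)+\Phi(y^0_\xi,z^1_\eta)+\Phi(y^1_\xi,z^0_\eta)=L_0(\hat y_\xi,\hat z_\eta).$$

For an $n\times n$ matrix $P$ over $R\cup\{\star\}$ put

$$L_P(u,v)=L_0(u,v)+\sum u_{k,i}^\sigma\, v_{k',j},$$

where the sum is over all $k,k'<n$ and $i,j\in D$ with $P(k,k')=(i,j)$. By the definition of $g$, and since $W$ is totally isotropic,

$$L_{c[a_\xi,a_\eta]}(\hat y_\xi,\hat z_\eta)=\Phi(y_\xi,z_\eta)=0\qquad\text{for }\xi<\eta.\tag{4}$$

There are fewer than $\lambda$ forms $L_P$. Apply Lemma 1 to these forms and the vectors $\hat y_\xi,\hat z_\xi$, obtaining $X$. Then apply $(\ast)$ to $\{a_\xi:\xi\in X\}$. We obtain patterns $P,P'$, each realized by an increasing pair from this family, which agree except that

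$$P(l,l)=(i_0,j_0),\qquad P'(l,l)=\star.$$

By (4) and the choice of $X$, both $L_P$ and $L_{P'}$ vanish at $(\hat y_\xi,\hat z_\eta)$ for all $\xi,\eta\in X$. Subtracting, we get

$$y_\xi[\alpha_\xi,i_0]^\sigma\, z_\eta[\alpha_\eta,j_0]=0,$$

which contradicts (3). $\square$

## 3 The separation properties fail

In this section $\lambda=\omega_1$, and the colourings come from Lemma 1 in §1.

**Theorem 1.** *For every type and every uncountable cardinal $\kappa$ there is a nondegenerate space $E$ of that type and of dimension $\kappa$ such that:*

*(1) every generator of $E$ has dimension $\kappa$;*

*(2) the intersection of any countably many generators has uncountable dimension.*

*In particular, the polar space of $E$ has rank $\kappa$ and satisfies neither* (WS) *nor* (SS).

**Proof.** Let

$$E=V(\omega_1,1,\{(0,0)\})\perp H(\kappa).$$

Part (1) follows from (F4). Let $M$ be a generator. By Theorem 1 in §2, $I_\alpha(M)=\emptyset$ for all but countably many $\alpha$. By (2) in §2, $M$ contains all but countably many of the $\aleph_1$ independent vectors $f_{\alpha,0}$. The same is then true of any countable intersection of generators. $\square$

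Together with Pasini's theorem for countable rank, this shows that all polar spaces of rank $\kappa$ satisfy (WS) if and only if $\kappa\leq\aleph_0$.

Property (SS) may fail even when the space is the direct sum of two generators.

**Theorem 2.** *For every type there is a nondegenerate space $V$ of dimension $\aleph_1$ with generators $M_0,M_1,A$ such that $V=M_0\oplus M_1$, while $\dim(A\cap M)=\aleph_1$ for every generator $M$. Hence* (WS) *does not imply* (SS).

**Proof.** Let $V=V(\omega_1,2,\{(0,1)\})$, and let $A$ be as in §2. For $i=0,1$ put

$$M_i=\operatorname{span}\{e_{\alpha,i},\,f_{\alpha,1-i}:\alpha<\omega_1\}.$$

The form $g$ vanishes on each $M_i$, and $V=M_0\oplus M_1$. Since $V$ is nondegenerate, it follows that $M_i^\perp=M_i$. So both are generators.

Let $M$ be any generator. By Theorem 1 in §2, $I_\alpha(M)\neq\{0,1\}$ for all but countably many $\alpha$. For each such $\alpha$, one of $f_{\alpha,0},f_{\alpha,1}$ lies in $A\cap M$. $\square$

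We turn to regularity. For a set of points of a polar space, $\perp$ denotes the set of points collinear with all of them. Following [P2], a polar space is *regular* if all noncollinear points $a,b$ satisfy:

(R2) every generator which contains a generator of $\{a,b\}^\perp$ meets $\{a,b\}^{\perp\perp}$.

A projective embedding is *tight* if the images of some two generators span the ambient projective space. Such generators are necessarily opposite. An embeddable polar space of finite rank is regular if and only if it has a tight embedding. Pasini conjectured that every regular polar space has one (see [P2, §1.3] for these statements).

**Corollary.** *Over every field there is an embeddable regular polar space of rank $\aleph_1$ with no tight embedding.*

**Proof.** Take $E$ from Theorem 1 with $\kappa=\aleph_1$, $\sigma=\mathrm{id}$ and $\varepsilon=-1$, where singular means totally isotropic. This symplectic polar space has no opposite generators, so it has no tight embedding.

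Symplectic polar spaces are known to be regular, and we recall why. Let $P$ be the plane spanned by noncollinear points $a,b$. Then $E=P\oplus P^\perp$, and $\{a,b\}^{\perp\perp}$ consists of all points of $P$. If $X$ is a generator of $P^\perp$, then $X^\perp=X\oplus P$. So a generator $M\supseteq X$ of $E$ satisfies $X\subsetneq M\subseteq X\oplus P$, and hence meets $P$. $\square$

Over prime fields of odd order, the Corollary can also be deduced from [Sh/St], where the generators are too small to span the space. As noted in §0, those spaces do have opposite generators.

## 4 The separation number can be any cardinal

By (F3), the intersection of all generators of a nondegenerate space $E$ is zero. Let the *separation number* $\operatorname{sep}(E)$ be the least size of a family of generators with zero intersection. Then (WS) says that $\operatorname{sep}(E)=2$.

**Lemma 1.** *If a nondegenerate space $E$ has a generator $M$ of infinite dimension $\kappa$, then $\operatorname{sep}(E)\leq\kappa$.*

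**Proof.** Fix a basis of $M$, and let $U$ be spanned by finitely many of its vectors. By (F3) and induction on dimension, there are finitely many singular vectors such that no nonzero vector of $U$ is orthogonal to all of them. Do this for each of the $\kappa$ subspaces $U$, and put each chosen vector into a generator. A vector which lies in $M$ and in all these generators is orthogonal to all the chosen vectors, so it is zero. $\square$

So for $\kappa=\aleph_1$ the space of Theorem 1 in §3 has separation number $\aleph_1$, the largest value possible in that rank. Every other value occurs as well.

**Theorem 1.** *For every type and every finite or infinite cardinal $\mu\geq2$ there is a nondegenerate space $V$ with $\operatorname{sep}(V)=\mu$. If $\mu\leq\aleph_1$, it can be chosen of dimension $\aleph_1$.*

**Proof.** The case $\mu=\aleph_1$ has just been treated. If $\mu\leq\aleph_0$, let $\lambda=\omega_1$. If $\mu>\aleph_1$, let $\lambda=\mu^{++}$. Put

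$$R=\{(i,j)\in\mu\times\mu:i\neq j\}.$$

By §1.1 the required rich colouring exists. Let $V=V(\lambda,\mu,R)$.

Let $\mathcal M$ be a family of fewer than $\mu$ generators. By Theorem 1 in §2 and the regularity of $\lambda$, there is $\alpha$ such that $|I_\alpha(M)|\leq1$ for all $M\in\mathcal M$. Some $i<\mu$ belongs to none of these sets. Then $f_{\alpha,i}\in\bigcap\mathcal M$. Hence $\operatorname{sep}(V)\geq\mu$.

For $i<\mu$ put

$$M_i=\operatorname{span}\big(\{e_{\alpha,i}:\alpha<\lambda\}\cup\{f_{\alpha,j}:\alpha<\lambda,\ j\neq i\}\big).$$

Since $(i,i)\notin R$, the form $g$ vanishes on $M_i$. Let $x\in M_i^\perp$. By (1) in §2, $x[\alpha,j]=0$ for all $j\neq i$. So $x=m+x'$, where $m\in M_i$ and $x'$ is a combination of the $f_{\alpha,i}$. As $x'$ is orthogonal to every $e_{\alpha,i}$, it is zero. Thus $M_i$ is a generator.

The $M_i$ are spanned by subsets of one basis, and no basis vector lies in all of them. Hence $\bigcap_{i<\mu}M_i=\{0\}$. $\square$

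For instance, for each finite $n$ there is a quadric over the field with two elements in which any $n$ generators have a common point, while some $n+1$ generators have none.

The next theorem shows that no prescribed orthogonal summand forces (WS).

**Theorem 2.** *Let $E_0$ be any nondegenerate space and $\nu$ any cardinal. Then $E_0$ is an orthogonal summand of a nondegenerate space in which any $\nu$ generators have nonzero intersection.*

**Proof.** Let $\lambda$ be the successor of a regular cardinal larger than $\omega_1$, $\nu$ and $\dim E_0$. Put $E=V(\lambda,1,\{(0,0)\})\perp E_0$. By Theorem 1 in §2, every generator of $E$ contains all but fewer than $\lambda$ of the vectors $f_{\alpha,0}$. Since $\lambda$ is regular, so does the intersection of any $\nu$ generators. $\square$

**Question.** Is the bound in Lemma 1 attained when $\kappa$ is an uncountable limit cardinal?

## 5 The dimensions of the generators can be prescribed

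Let $M,N$ be generators of infinite dimension. By (F2), the form $\Phi$ embeds $N/(M\cap N)$ semilinearly into the dual of $M$. Hence $\dim N\leq|K|^{\dim M}$. We show that no relation between the dimensions remains once the field is allowed to vary.

**Theorem 1.** *Let $S$ be a nonempty set of infinite cardinals, and let $(k,\sigma,\varepsilon)$ be a type with $k$ commutative. Over a purely transcendental extension of $k$, to which $\sigma$ is extended, there is a nondegenerate space $E$ such that*

$$\{\dim M: M\text{ is a generator of }E\}=S.$$

Choose pairwise disjoint sets $\Omega_j$, $j\in J$, with $|J|\geq2$ and $\{|\Omega_j|:j\in J\}=S$. Call them *blocks*, and fix a linear order on their union $\Omega$. For every pair $x,y$ from different blocks take an indeterminate $t_{xy}=t_{yx}$. Let $K$ be the field of rational functions over $k$ in these indeterminates, and let $\sigma$ fix each of them.

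Let $V$ have the basis $\langle e_x:x\in\Omega\rangle$ over $K$. Put $g(e_x,e_y)=t_{xy}$ if $x<y$ lie in different blocks, and $g(e_x,e_y)=0$ otherwise. Each subspace

$$A_j=\operatorname{span}\{e_x:x\in\Omega_j\}$$

is singular. If $x,y$ lie in different blocks, then $\Phi(e_x,e_y)$ is $t_{xy}$ or $\varepsilon t_{xy}$.

Write $z_x$ for the coefficient of $e_x$ in $z\in V$. Let $K_x$ be the subfield generated over $k$ by the indeterminates which do not have $x$ as an index. It is invariant under $\sigma$, and the indeterminates $t_{xy}$ are algebraically independent over it.

The space $V$ is nondegenerate. To see this, let $z_x\neq0$. Choose $y$ outside the block of $x$ such that all coefficients of $z$ lie in $K_y$. Then $\Phi(z,e_y)$ is a nontrivial $K_y$-linear combination of indeterminates with index $y$, so it is not zero.

Say that a subspace $U\subseteq V$ is *almost contained* in $A_j$ if $(U+A_j)/A_j$ has finite dimension. Since distinct $A_j$ have zero intersection, a subspace of infinite dimension is almost contained in at most one of them.

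**Lemma 1.** *Let $U\subseteq V$ have countable dimension. There is a countable $C\subseteq\Omega$ with the following property: if $U$ is not almost contained in $A_j$, then $z_x=0$ for all $z\in U^\perp$ and all $x\in\Omega_j\setminus C$.*

**Proof.** Fix a basis of $U$. Let $C$ consist of the supports of its vectors, together with the indices of all indeterminates occurring in their coefficients.

Suppose that $U$ is not almost contained in $A_j$, that $z\in U^\perp$, and that $z_x\neq0$ for some $x\in\Omega_j\setminus C$. Let $x_1,\dots,x_m$ be the other members of the support of $z$. Choose $u_0,\dots,u_m$ from our basis, linearly independent modulo $A_j$.

Since $x\notin C$, the coefficients of the $u_p$ and all the values $\Phi(u_p,e_{x_l})$ lie in $K_x$. Solving $m$ homogeneous equations in $m+1$ unknowns, we find a nontrivial $K_x$-linear combination $v$ of $u_0,\dots,u_m$ which is orthogonal to $e_{x_1},\dots,e_{x_m}$. Since $\Phi(v,z)=0$, it follows that

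$$0=\Phi(v,e_x)=\sum_{y\in C\setminus\Omega_j}v_y^\sigma\,\Phi(e_y,e_x).$$

The coefficients $v_y^\sigma$ in this sum lie in $K_x$. They are not all zero, because $v\notin A_j$. This contradicts the independence of the $t_{yx}$ over $K_x$. $\square$

**Proof of Theorem 1.** Let $\kappa=\min S$ and $E=V\perp H(\kappa)$. Let $\pi:E\to V$ be the projection. We first prove:

$(\ast\ast)$ If $M$ is a generator of $E$ with $\dim M>\kappa$, then $\pi(M)$ is almost contained in some $A_j$, and $\dim M=|\Omega_j|$.

The subspace $M_0=M\cap V$ has codimension at most $\kappa$ in $M$. So $\dim M_0=\dim M$, and this cardinal is uncountable.

Suppose that $M_0$ is almost contained in no $A_j$. Take any subspace of $M_0$ of dimension $\aleph_0$. It is almost contained in at most one $A_j$. By adding countably many vectors we therefore get $U\subseteq M_0$ of countable dimension which is almost contained in none. By Lemma 1, the orthogonal complement of $U$ in $V$ has countable dimension. But it contains $M_0$, a contradiction.

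So $M_0$ is almost contained in some $A_j$. Then $\dim M\leq|\Omega_j|$, and $M\cap A_j$ has uncountable dimension.

Suppose that $\pi(M)$ is not almost contained in this $A_j$. Then some $U\subseteq\pi(M)$ of countable dimension is not almost contained in it either. By Lemma 1, $A_j\cap U^\perp$ has countable dimension. But it contains $M\cap A_j$, again a contradiction.

Thus $\pi(M)$ is almost contained in $A_j$. Since $A_j$ is totally isotropic, the subspace

$$A_j\cap M^\perp=A_j\cap\pi(M)^\perp$$

has finite codimension in $A_j$. By (F2) it lies in $M$, so $\dim M\geq|\Omega_j|$. This proves $(\ast\ast)$.

By (F4), every generator has dimension at least $\kappa$. By $(\ast\ast)$, its dimension therefore belongs to $S$.

Conversely, let $j\in J$ and choose a generator $M\supseteq A_j$. If $\dim M=\kappa$, then $|\Omega_j|=\kappa$ as well. If $\dim M>\kappa$, the index given by $(\ast\ast)$ must be $j$, because $A_j\subseteq\pi(M)$. In both cases $\dim M=|\Omega_j|$. So every member of $S$ occurs. $\square$
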